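\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\Ga{\Gamma}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\Irr{\operatorname{Irr}}
\def\Cov{\operatorname{Cov}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Normal Sylow Subgroups and Complex Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex group algebra of a finite group does not determine whether a Sylow subgroup is normal. For every odd prime $p$ there are finite solvable groups $G$ and $H$ with the same irreducible character degrees, counted with multiplicity, such that $G$ has a normal Sylow $p$-subgroup and $H$ does not.
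\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of a finite group $G$ is visible in the algebra $\C G$? This is a form of Brauer's Problem 2 \cite{Br}. By Wedderburn's theorem, to know $\C G$ is to know the degrees of the irreducible characters of $G$ together with their multiplicities.

\begin{definition}
A property of finite groups is {\bf detected by the group algebra} if any two finite groups with isomorphic complex group algebras either both have it or both lack it.
\end{definition}

By the It\^o--Michler theorem, having a normal \emph{abelian} Sylow $p$-subgroup is detected. Isaacs \cite{Is1} proved that having a normal $p$-complement is detected (see also \cite{CH}), and Mattarei \cite{Ma} proved the same for having a Sylow $p$-subgroup as a direct factor. Supersolvability is not detected \cite{Ha}. Whether the normality of a Sylow $p$-subgroup is detected has remained open; see \cite{Na}, \cite{Ma} and, recently, \cite[\S1]{HMN}. We answer this question in the negative.

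\begin{thm}\label{main}
For every odd prime $p$ there are finite solvable groups $G$ and $H$ with $\C G\cong \C H$, such that $G$ has a normal Sylow $p$-subgroup and $H$ does not.
\end{thm}

Navarro \cite{Na} suggested that a Sylow $p$-subgroup of $G$ might be normal exactly when $\sum_{p\nmid\chi(1)}\chi(1)^2$ and $|G|$ have the same $p'$-part. The theorem rules out every criterion of this kind:

\begin{cor}
For odd $p$, no condition on the character degrees and their multiplicities characterizes the groups with a normal Sylow $p$-subgroup, even among solvable groups.
\end{cor}

We record the degrees in a polynomial, which is multiplicative under direct products. In \S2 we reduce Theorem \ref{main} to a multiplicative relation between such polynomials. We then state Theorem \ref{corner}, which says that for suitable polynomials in two variables it is enough to check the relation at three points. In \S3 we build groups that pass this check. There are two groups with non-normal Sylow $p$-subgroups, each supplying a prime that the other lacks, and a theorem of Elliott and Kish moves these primes to the right place. Theorem \ref{corner} is proved in \S\S4--7. The prime $2$, which our proof does not cover, is discussed in \S8.

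Direct products have been used to balance multiplicative invariants by Lubotzky \cite{Lu}, for profinite completions, and by Piwek \cite{Pi}, for orders of elements. The constructions of \S4 are related to the series and parallel rules for the multivariate Tutte polynomial \cite{So}. The expansions in \S5 are the classical Jacobi series \cite{Wa}, and rounding their coefficients is a device from the theory of integer polynomials on lemniscates (cf.\ \cite{FS}).

\section{Degree polynomials}

Throughout, $p$ is a fixed odd prime and $\N=\{0,1,2,\dots\}$. Take a variable $X_\ell$ for each prime $\ell$, and put $[n]=\prod_\ell X_\ell^{v_\ell(n)}$. For a finite group $\Ga$ let
\[
F(\Ga)=\frac1{|\Ga:[\Ga,\Ga]|}\sum_{\chi\in\Irr(\Ga)}\chi(1)^2[\chi(1)].
\]
This polynomial has constant term $1$. Two groups with the same polynomial acquire isomorphic group algebras after we multiply them by suitable abelian groups. If $\Lambda$ is a finite $S$-module with dual $\hat\Lambda$, then by Clifford theory $F(\hat\Lambda\rtimes S)$ is a constant multiple of
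\begin{equation}\label{cliff}
\sum_{\lambda\in\Lambda}|S:S_\lambda|\sum_{\theta\in\Irr(S_\lambda)}\theta(1)^2\,\big[\,|S:S_\lambda|\,\theta(1)\big].
\end{equation}

A \emph{pair} $(\Ga,\vp)$ consists of a solvable group $\Ga$ with an abelian normal Sylow $p$-subgroup $U$ and an automorphism $\vp$ with $\vp^p=1$, such that the proportion $\epsilon$ of linear characters fixed by $\vp$ is a power of $p$. The pair is \emph{closed} if $\vp$ is trivial on $\Ga/U$, that is, if $\Ga\rtimes_\vp C_p$ has a normal Sylow $p$-subgroup. Let $F(\Ga,\vp)$ be the sum of $\chi(1)^2[\chi(1)]$ over the $\vp$-invariant $\chi$, divided by its constant term. Then $F(\Ga\rtimes_\vp C_p)$ is a constant multiple of
\begin{equation}\label{ext}
\epsilon(1-X_p)F(\Ga,\vp)+X_pF(\Ga).
\end{equation}

Let $\cG$ be the group of rational functions generated by the ratios
\[
F(U\rtimes S)/F(U'\rtimes S),
\]
where $S$ is a solvable $p'$-group and $U,U'$ are finite $\Z_pS$-modules with the same composition factors, apart from their multiplicities.

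\begin{lemma}\label{reduce}
Theorem \ref{main} holds if there is a pair $(\Ga,\vp)$ which is not closed and satisfies $F(\Ga,\vp)/F(\Ga)\in\cG$.
\end{lemma}

\begin{proof}
We claim that every $\Phi\in\cG$ equals $F(\Ga_1,\vp_1)/F(\Ga_2,\vp_2)$ for two closed pairs with $F(\Ga_1)=F(\Ga_2)$. By taking direct products, it suffices to treat a generator of $\cG$.

As $p\nmid|S|$, the composition multiplicities of $U$ determine the number of fixed points of each subgroup of $S$ on $\hat U$. So they determine the $S$-set $\hat U$, and hence $F(U\rtimes S)$. Let $O=\Z_p[\zeta_p]$ and $\varpi=1-\zeta_p$. For each composition factor $W$, with multiplicities $a,a'\ge1$ in $U,U'$, choose a $\Z_pS$-lattice $\tilde W$ lifting it. Put
\[
U_1=\bigoplus_W\tilde W\otimes(O/\varpi^{a'})^{a},\qquad
U_2=\bigoplus_W\tilde W\otimes(O/\varpi^{a})^{a'}.
\]
Let $\Ga_i=U_i\rtimes S$, and let $\vp_i$ act as $\zeta_p$ on $U_i$ and trivially on $S$. Then $F(\Ga_1)=F(\Ga_2)$. A $\vp_i$-invariant $S$-orbit on $\hat U_i$ has size prime to $p$, so it is fixed pointwise. Thus the invariant characters of $\Ga_i$ are those of $(U_i/\varpi U_i)\rtimes S$, and the claim follows.

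Apply the claim to $\Phi=F(\Ga,\vp)/F(\Ga)$. The pairs $(\Ga\times\Ga_1,1\times\vp_1)$ and $(\Ga\times\Ga_2,\vp\times\vp_2)$ have the same two polynomials, and only the first is closed. We equalize $\epsilon$ by adding factors $C_p\times C_p$ with an automorphism of order $p$. Now use \eqref{ext}.
\end{proof}

Let $t\equiv1\pmod p$ be a prime. Put $q=p^{t-1}$, $X=X_2$ and $Y=X_t$. Let $\Pi=\Pi_t$ be the set of primes dividing $(t-1)(q-1)$; it contains $2$, $p$ and $t$.

\begin{definition}
The \emph{edges} of $A\in\N[X,Y]$ are $A(X,1)/A(0,1)$ and $A(1,Y)/A(1,0)$. We call $A$, of bidegree $(a,b)$, \emph{regular} if
\begin{itemize}
\item[(i)] its constant term is $1$, and $X^a$, $Y^b$ and $X^aY^b$ all occur in it;
\item[(ii)] its edges have integer coefficients;
\item[(iii)] $A\equiv A(X,0)A(0,Y)$ modulo every prime in $\Pi$.
\end{itemize}
A \emph{regular ratio} is a quotient $A/B$ of regular polynomials of the same bidegree, such that $A$ and its edges are congruent to $B$ and its edges modulo every prime in $\Pi$. The \emph{corners} of a ratio $\Phi$ are $(\Phi(1,0),\Phi(0,1),\Phi(1,1))$.
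\end{definition}

The regular ratios form a group.

\begin{thm}\label{corner}
If $\Phi$ is a regular ratio with corners $(1,1,1)$, then $\Phi^N\in\cG$ for some $N\ge1$.
\end{thm}

\section{Three families of groups}

Here we deduce Theorem \ref{main} from Theorem \ref{corner}.

\begin{lemma}\label{ab}
{\rm(a)} $\cG$ contains regular ratios with corners $(q,1,q)$ and $(1,1,q)$.

{\rm(b)} If $n$ is prime to $2pt$, there is a pair $(\Delta,\vp)$ such that $F(\Delta,\vp)/F(\Delta)$ is a regular ratio with corners $(1,1,n^{-(p-1)(t-1)})$.
\end{lemma}

\begin{proof}
Let $C_{2t}$ act on modules of orders $a,b,c$ through its quotients of orders $2,t,2t$, each quotient acting freely on the nonzero elements. The direct sum has polynomial
\[
C(a,b,c)=(1-X)(1-Y)+aX(1-Y)+b(1-X)Y+abcXY.
\]
Let $z_0$ be the product of the primes in $\Pi\setminus\{2,t\}$, and $z=z_0^{t-1}$. The modules $\Z/z$, $\Z[\zeta_t]/z_0$ and $\Z[\zeta_{2t}]/z_0$ give $C(z,z,z)$. For (a) use $C(qz,z,z)/C(z,z,z)$ and $C(z,z,qz)/C(z,z,z)$. For (b) add the summand $\Z[\zeta_{2pt}]/n$ to the third module, and let $\vp$ act as $\zeta_p$ on this summand and trivially on the rest.

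Modulo $2$ and $t$, all these polynomials and their edges are $1$. Modulo the other primes in $\Pi$, the polynomials are $(1-X)(1-Y)$ and the edges are $1-X$ and $1-Y$. So the ratios are regular.
\end{proof}

The second family needs the following result. The part of it that we use goes back to Elliott \cite{El}.

\begin{thm}[Elliott and Kish {\cite[Theorem 1]{EK}}]\label{EK}
Let $a>0$, $A>0$, $b$, $B$ be integers with $aB-Ab\ne0$, and put $D=2|aA(aB-Ab)|^3$. Let $g$ be a completely multiplicative complex-valued function such that $g\big(\frac{an+b}{An+B}\big)$ is a nonzero constant for all large $n$. Then $g$ agrees with a Dirichlet character modulo $D$ on all primes not dividing $D$.
\end{thm}

\begin{lemma}\label{move}
For every odd prime $r\notin\{p,t\}$, the group $\cG$ contains a regular ratio with corners $(r^e,1,1)$, where $e\ge1$.
\end{lemma}

\begin{proof}
Let $S=V\rtimes C_t$, where $V$ is a faithful irreducible $\F_2C_t$-module of order $2^a$. For odd $n>1$, let $V$ act on $\Z/n$ by a nontrivial sign character, and let $\Lambda_n$ be the induced $S$-module. The sum $O_n(X)=\sum_{\lambda\in\Lambda_n}[\,|V:V_\lambda|\,]$ is an integer polynomial in $n$ and $X$, of degree $a$ in $X$, with $O_n(0)=1$ and $O_n(1)=n^t$. Let $z_0>1$ be prime to $t$, put $z=z_0^{t-1}$, and take $\Lambda=\Lambda_n\oplus\Z[\zeta_t]/z_0$, with $V$ trivial on the second summand.

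Exactly $2^a(n-1)$ nonzero elements of $\Lambda$ are fixed by some conjugate of $C_t$. Their stabilizers have order $t$, because $V$ is irreducible. So by \eqref{cliff} the polynomial of $\hat\Lambda\rtimes S$ is
\[
F_n=(1-Y)\big(1+4^a(n-1)X^a\big)+2^azY\,O_n(X).
\]
Put $j(n)=F_n(1,0)=1+4^a(n-1)$.

Let $q_1>1$ be a power of $q$ that is $1$ modulo every prime other than $p$ dividing $(t-1)(4^a-1)$. Let $n$ run through the progression defined by $p\mid n$ and by $n\equiv1$ modulo every prime other than $r$ dividing $q_1-1$. Given $n$, let $z_0$ be the product of $j(n)$, $j(q_1n)$ and the primes in $\Pi\setminus\{t\}$. Then $F_{q_1n}/F_n\in\cG$. This is a regular ratio: modulo $t$ both polynomials and their edges are $1$, while modulo the other primes in $\Pi$ we have $q_1n\equiv n$ and $z/j(n)\equiv z/j(q_1n)\equiv0$. Its corners are $(j(q_1n)/j(n),1,q_1^t)$.

Let $f:\Q_{>0}\to(\Q,+)$ be a homomorphism that kills $p$ and all the numbers $j(q_1n)/j(n)$. We have
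\begin{equation}\label{jj}
j(q_1n)=q_1j(n)+(q_1-1)(4^a-1).
\end{equation}
So Theorem \ref{EK} applies to $g=\exp f$, and every prime factor of $D$ divides $p(q_1-1)$. Hence $f$ kills all primes not dividing $q_1-1$. The primes other than $r$ that divide $q_1-1$ do not divide $j(n)j(q_1n)$. We can choose $n$ with $v_r(j(n))$ as large as we like, and then $v_r(j(q_1n))<v_r(j(n))$ by \eqref{jj}. Therefore $f(r)=0$.

It follows that some positive power of $r$ lies in the group generated by $p$ and the numbers $j(q_1n)/j(n)$. After raising to the power $t-1$, we remove the powers of $p$ from the corners by Lemma \ref{ab}(a).
\end{proof}

The third family is the source of the non-normal Sylow subgroups. For $x=(x_1,\dots,x_k)$, with $x_0=1$, write
\[
u_x(Y)=1+\sum_{j=1}^kt^{2j}(x_j-x_{j-1})Y^j,\qquad
v_x(Y)=1+\sum_{j=1}^k(x_j-x_{j-1})Y^j.
\]
Let $s_1,\dots,s_k>1$ be powers of $q^{t^{k-1}}$, so that $s_j\equiv1\pmod{t^k}$. Put $m_j=(s_1\cdots s_j)^p$, $m=(m_j)$, $m^2=(m_j^2)$ and $J=u_{m^2}(1)$. The numbers $J$ and $u_m(1)$ are prime to $2t$.

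\begin{lemma}\label{seed}
Let $z$ be an odd multiple of $u_m(1)$, with $z/u_m(1)$ divisible by all odd primes in $\Pi$. There are a pair $(\Ga,\vp)$ that is not closed, and a regular ratio $\Phi$ with corners $(t^{-k},1,Jt^{-k}m_k^{-2})$, such that $F(\Ga,\vp)/F(\Ga)\in\Phi\,\cG$.
\end{lemma}

\begin{proof}
Let $T=\Z/t^k$, let $\iota$ be inversion, and let $\vp$ be an automorphism of $T$ of order $p$. Put $S=T\rtimes\langle\iota\rangle$. Let $T$ act on the field of order $s_j^p$ by scalars, with kernel $t^jT$, and let $\Lambda_j$ be the module induced to $S\rtimes\langle\vp\rangle$. Put $\Lambda=\Z/z\oplus\bigoplus_j\Lambda_j$, where $\iota$ inverts $\Z/z$ and $T\langle\vp\rangle$ centralizes it. Let $\Ga=\hat\Lambda\rtimes S$. Define $\Lambda^*$ and $\Ga^*$ in the same way from the fields of order $s_j$. Then $F(\Ga^*)/F(\Ga)\in\cG$.

Say that $\lambda$ has level $j$ if $T_\lambda=t^jT$. Among the $\vp$-fixed elements of $\Lambda$, there are $zm_j^2$ of level at most $j$, and $m_j$ of these are fixed by $\iota$. By Glauberman's lemma \cite[(13.8), (13.9)]{Is2}, the $\vp$-fixed elements of a $\vp$-invariant $S$-orbit form one orbit of $C_S(\vp)=\langle\iota\rangle$. The invariant characters over such a $\lambda$ come from the characters of $S_\lambda/T_\lambda$. If $\lambda$ has level $j$, there are two of degree $t^j$ when $\iota\lambda=\lambda$, and one of degree $2t^j$ otherwise. Hence
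\[
F(\Ga,\vp)=(1-X)u_m(Y)+zXu_{m^2}(Y).
\]
Both linear characters of $\Ga$ are invariant.

In $\Lambda^*$ there are $zm_j^2$ elements of level at most $j$. For $j\ge1$, exactly $t^j(m_j-m_{j-1})$ elements of level $j$ have a stabilizer of even order. The polynomial $F(\Ga^*)$ is linear in $X$, and evaluating \eqref{cliff} at $X=0$ and $X=1$ gives
\[
F(\Ga^*)=(1-X)u_m(Y)+zt^kXv_{m^2}(Y).
\]

Put $\Phi=F(\Ga,\vp)/F(\Ga^*)$. Modulo $2$, both polynomials and their edges are $1$. Modulo an odd prime in $\Pi$, both polynomials are $(1-X)u_m(Y)$, and both edges in $X$ are $1-X$. The edges $u_{m^2}$ and $v_{m^2}$ are also congruent, since either $t\equiv1$ or every $m_j\equiv1$. So $\Phi$ is a regular ratio, and it has the stated corners.
\end{proof}

\begin{lemma}\label{adic}
Let $r\ne p$ be an odd prime such that $t\nmid r(r-1)$ and $r\nmid(t^2-1)(q^{2p}-1)$. There is $k$ such that, for every $a$, the $s_j$ can be chosen with $r^a\mid J$.
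\end{lemma}

\begin{proof}
Let $W$ be the closure of $\langle q^{2p}\rangle$ in $\Z_r^\times$. It contains $1+r^v\Z_r$ for some $v$, and it is topologically generated by $q^{2pt^{k-1}}$ for every $k$. So the numbers $x_j=m_j^2$ can be chosen as close as we like to any prescribed elements of $W$. It is therefore enough to find $x_j\in W$ with
\[
1+(1-t^2)\sum_{j<k}t^{2j}(x_j-1)+t^{2k}(x_k-1)=0 .
\]
Take $k>r^{2v}$, and choose $0\le s<r^v$ with $1+s(1-t^2)(q^{2p}-1)\equiv0\pmod{r^v}$. Put $x_j=q^{2p}$ for $s$ indices $1\le j<k$ with $t^{2j}\equiv1\pmod{r^v}$, and $x_j=1$ for the other $j<k$. The equation then has a solution $x_k\in1+r^v\Z_r$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Let $s\ne p$ be an odd prime. By Zsigmondy's theorem there is a prime $t$ modulo which $p$ has order $ps$; in particular $t\equiv1\pmod p$. Choose a prime $r>p^{2p(t-1)}$ with $r\equiv1\pmod p$ and $r\equiv2\pmod{st}$. Lemma \ref{adic} applies to $(t,r)$. It also applies with $t$ and $r$ interchanged, because $s\nmid2p(r-1)$. We use subscripts $t$ and $r$ for the two sets of data. First fix $k_t$ and $k_r$, and then arrange that
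\[
r^{k_r}\mid J_t\qquad\text{and}\qquad t^{k_t}\mid J_r .
\]

Apply Lemma \ref{seed} for both primes, with $z_t$ and $z_r$ divisible by all odd primes in $\Pi_t\cup\Pi_r$. Put
\[
\Theta_t=\frac{1-X+z_tt^{k_t}X}{1-X+z_tX},
\]
and define $\Theta_r$ likewise. Each of these is a regular ratio both for $t$ and for $r$. The regular ratio $\Phi_t\Theta_t/\Theta_r$ has corners $(r^{-k_r},1,J_tr^{-k_r}m_{k_t}^{-2})$. The last entry is a power of $p$ times an \emph{integer} prime to $2pt$. So Lemmas \ref{ab} and \ref{move} let us cancel the corners of a power of this ratio. By Theorem \ref{corner}, for every sufficiently divisible $N$ there is a pair $(\Delta_t,\vp)$ with
\[
(\Phi_t\Theta_t/\Theta_r)^N\,F(\Delta_t,\vp)/F(\Delta_t)\in\cG .
\]
The same holds with $t$ and $r$ interchanged. In the product of the two relations $\Theta_t$ and $\Theta_r$ cancel. Hence $\Ga_t^N\times\Ga_r^N\times\Delta_t\times\Delta_r$, with the diagonal automorphism, satisfies the hypothesis of Lemma \ref{reduce}. \qed

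\section{Orbits of abelian groups}

It remains to prove Theorem \ref{corner}. From now on $t$ is fixed and $\ell$ is $2$ or $t$. We put
\[
\kappa=\ell-1,\qquad\beta=1/X_\ell,\qquad\delta=\beta-1,\qquad L=\big((t-1)(q-1)\big)^9 .
\]
When both primes occur, unprimed symbols refer to $\ell=2$ and primed symbols to $\ell=t$. The \emph{order} of a function is its order of vanishing at $X_\ell=0$.

A \emph{system} is a finite module $\Lambda$ over an abelian $\{2,t\}$-group $D$. For $\lambda\in\Lambda$, let $I(\lambda)\le Z=\hat D$ be the annihilator of $D_\lambda$, and give $\lambda$ the weight $[\,|I(\lambda)|\,]$. By \eqref{cliff}, the total weight is a constant multiple of $F(\hat\Lambda\rtimes D)$. We use the normalized weights as a probability measure.

An \emph{$\ell$-event} is a set $\{\lambda:z\in I(\lambda)\}$, where $z\in Z$ has order $\ell$. Replacing $D$ by $\ker z$, that is, $Z$ by $Z/\langle z\rangle$, multiplies the weights by $\beta$ on this event and leaves the others unchanged. Let $\cE$ be the set of probabilities of $\ell$-events in all systems; these are rational functions of $X$ and $Y$. In a direct sum of systems the summands are independent, and the intersection of $\ell$-events from different summands is an $\ell$-event (add the vectors $z$). So $\cE$ is closed under multiplication.

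An \emph{$n$-selector} of probability $\xi$ is a system with independent vectors $g_1,\dots,g_n\in Z$ of order $\ell$, each defining an event of probability $\xi$, such that $I(\lambda)\cap\langle g_1,\dots,g_n\rangle$ is always $0$ or one of the $\langle g_i\rangle$.

\begin{lemma}\label{select}
Take the direct sum of an $n$-selector and a system with $\ell$-events $\sigma_1,\dots,\sigma_n$. We can pass to a subgroup of $D$ so that the weights and the events of the second system are unchanged, and the disjoint union $\bigcup_i(\{g_i\in I\}\cap\sigma_i)$ becomes an $\ell$-event.
\end{lemma}

\begin{proof}
Let $z_i$ define $\sigma_i$, put $y_i=g_i+z_i$, and factor out all $y_i-y_1$. If $z$ belongs to the second system and $z+\sum a_iy_i\in I$, then at most one $a_i\in\F_\ell$ is nonzero. If $\sum a_i=0$, they all vanish; so weights and old events are unchanged. Taking $z=0$ and $\sum a_i=1$, we see that the image of $y_1$ defines the stated union.
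\end{proof}

Linear maps $f_1,\dots,f_n:W\to Z$ of $\F_\ell$-spaces give a \emph{linear system}: $a\in Z^*$ acts on $W\oplus\F_\ell^n$ by $(x,y)\mapsto(x,y+(a(f_ix))_i)$. Here $I=\langle f_1x,\dots,f_nx\rangle$ depends only on $x$, and we ignore $y$. We scale total weights to be monic polynomials in $\beta$.

Call a monic $e\in\N[\beta]$ \emph{$k$-good} if $e(0)>0$ and both $e(0)/e$ and $\kappa^k/e$ lie in $\cE$. The product of a $k$-good and a $k'$-good polynomial is $(k+k')$-good.

A \emph{coin} is a polynomial $\beta^s+T-1$, where $T=|W|>1$ is a power of $\ell$. It belongs to two linear systems: one has $I(x)=\F_\ell^s$ for all $x\neq0$, and the other has $I(x)=x\otimes\F_\ell^s$. In the first, $x\ne0$ is an event. In the second, every line of $W$, with $0$ removed, is an event. So coins are $1$-good. Moreover, if $e_1,\dots,e_s$ is a basis of $\F_\ell^s$ and $x_1,\dots,x_s$ lie on distinct lines, then the $x_i\otimes e_i$ form an $s$-selector.

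\begin{lemma}\label{aux}
Let $w+1=n^{\kappa\ell^{s-1}}$, where $n>1$ is prime to $\ell$, and let $e=\beta^s+w$. Then $ee_1$ is $2$-good for some coin $e_1$.
\end{lemma}

\begin{proof}
The cyclic group of order $\ell^s$ acting on $\Z[\zeta_{\ell^s}]/n$ shows that $w/e\in\cE$. On $W_1\oplus W_2$, with $|W_i|=T_i$, take $I(x)=(x\otimes\F_\ell^s)\oplus(x_2\otimes\F_\ell^s)$. This system has polynomial $e_2=\beta^{2s}+(T_1-1)\beta^s+T_1(T_2-1)$, and its lines show that $\kappa/e_2,\ \kappa\beta^s/e_2\in\cE$. Choose $T_1>w$ and a large $T_2$ with $w\mid T_1(T_2-1)$. Then $e_2=(\beta^s+a)e+a'w$ with $a,a'\in\N$, and
\[
\frac{\kappa}{e}=\frac{\kappa\beta^s}{e_2}+a\,\frac{\kappa}{e_2}+a'\,\frac{\kappa}{e_2}\cdot\frac we
\]
is a sum of elements of $\cE$. Apply Lemma \ref{select}, with a selector coming from a coin $e_1$.
\end{proof}

The \emph{port} is the linear system on $\F_\ell^2$ with $I(x)=\langle x_1z_2,\ x_1z_1+x_2z_3\rangle$, where $z_1,z_2,z_3$ are independent. Let $\sigma_i=\{z_i\in I\}$ for $i=1,2$. We attach a finite field on which $D$ acts by scalars through $z_2$; a nonzero element of the field adds $z_2$ to $I$. For a fixed element of the field, the weights, divided by $X_\ell^2$, are
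\[
\begin{array}{l|c|c|c}
&\text{total}&\sigma_1&\sigma_2\\ \hline
\text{zero element}&\alpha=\beta^2+\kappa\beta+\ell\kappa&\kappa&\ell\kappa\\
\text{nonzero element}&\gamma=\beta+\ell^2-1&\kappa&\gamma
\end{array}
\]
The first row shows that $\alpha$ is $1$-good. The determinants $\Delta_1=\kappa(\gamma-\alpha)$ and $\Delta_2=\gamma(\ell\kappa-\alpha)$ satisfy
\begin{equation}\label{det}
\kappa\Delta_1-\Delta_2=(\beta+\kappa)^3 .
\end{equation}

A port with $\F_q$ or $\F_{q^2}$ attached is a \emph{switch}, which is respectively \emph{off} or \emph{on}. We have
\begin{equation}\label{switch}
\PP_{\rm off}(\sigma_i)-\PP_{\rm on}(\sigma_i)=\frac{(q^2-q)\Delta_i}{(\alpha+(q-1)\gamma)(\alpha+(q^2-1)\gamma)} .
\end{equation}
A \emph{coupler} consists of a port for $2$, a port for $t$, and one copy of $\F_q$ on which $D$ acts through $z_2+z_2'$. Its total weight is $c=\alpha\alpha'+(q-1)\gamma\gamma'$. In a coupler,
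\begin{gather}
\Cov(1_{\sigma_i},1_{\sigma_j'})=(q-1)\Delta_i\Delta_j'/c^2,\label{cov}\\
\PP(\sigma_1)=\frac{\kappa(\alpha'+(q-1)\gamma')}{c},\qquad
\gamma\PP(\sigma_1)-\kappa\PP(\sigma_2)=\frac{\kappa(\beta+\kappa)\alpha'}{c}.\label{read}
\end{gather}

\section{Lemniscates}

A \emph{frame} for $\ell$ is a $k$-good polynomial $d$, with $k\le8$, such that
\begin{itemize}
\item[(i)] $d$ is divisible by $(\beta+\kappa)\alpha^2$;
\item[(ii)] $\xi=\kappa^k/d$ is the probability of a $2$-selector, and $\beta\xi\in\cE$;
\item[(iii)] $M=d(0)/\kappa^k$ is an integer, and $d(0)>3L$.
\end{itemize}
We write $b=\deg d$, $\pi=d(0)/d=M\xi$ and $\Omega=\{\beta\in\C\cup\{\infty\}:|\pi|\le3\}$. The set $\Omega$ is a neighborhood of $[0,\infty]$. We first show that it can be made to avoid any slit annulus
\[
K=\{\ve\le|\beta|\le1/\ve,\ \ve\le\arg\beta\le 2\arccos(-1)-\ve\},\qquad 0<\ve<1 .
\]

\begin{lemma}\label{frame}
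Let $e$ be $(k-1)$-good and divisible by $(\beta+\kappa)\alpha^2$, with $k\le8$. For every $K$ as above there is a frame $d$, divisible by $e$, with $\Omega\cap K=\emptyset$.
\end{lemma}

\begin{proof}
There is a polynomial $h=\sum_{s\ge1}h_s\beta^s$ with all $h_s\ge0$ and $\operatorname{Re}h<0$ on $K$. Otherwise the Hahn--Banach theorem gives a probability measure $\mu$ on $K$, which we may take invariant under conjugation, with $\int\beta^s\,d\mu\ge0$ for all $s$. The function $\int(1-z\beta)^{-1}d\mu(\beta)$ is holomorphic on the connected set $\C\setminus K$, which contains $[0,\infty)$, and its Taylor coefficients are nonnegative. By Pringsheim's theorem it extends to an entire function. But it equals $1$ at $0$ and tends to $0$ at $\infty$, which is impossible.

We may assume that the $h_s$ are integers and $h_1\ge1$. Put $d_0=\prod_s(\beta^s+T-1)^{h_s}$. On $K$ we have $d_0/d_0(0)=1+h/(T-1)+O(T^{-2})$. So for a large power $T$ of $\ell$, both $|d_0|$ and $|\beta|^{\deg d_0}$ are less than $d_0(0)$ on $K$.

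Realize $d_0^N$ by a direct sum of coin systems of the first kind, and replace $I(x)$ by $I(x)\oplus(x\otimes\F_\ell^2)$. The polynomial becomes
\[
d_1=d_0^N+(\beta^2-1)\beta^{N\deg d_0}.
\]
The event that all components of $x$ are nonzero has probability $d_1(0)/d_1$. Every line is now an event. Two lines with all components nonzero give a $2$-selector of probability $\kappa/d_1$, and a line on which just one coin with $s=1$ vanishes has probability $\kappa\beta/d_1$. Intersect these events with an independent event of probability $\kappa^{k-1}/e$. Then $d=ed_1$ is a frame for large $N$, and $d/d(0)\to0$ uniformly on $K$.
\end{proof}

Fix a frame. The functions $\beta^j\pi^n$, with $n\ge1$ and $0\le j<b$, have the distinct orders $nb-j$. Let $R$ be the $\Z$-span of $1$ and the $\beta^j\xi^n$, and let $R_m$ be the span of those with $n\ge m$. Division by $d$ shows that $R$ is a ring, and that $\beta\theta\in R$ if $\theta\in R$ has positive order. The set $R_m$ is the ideal of elements of order greater than $(m-1)b$. If $e$ is a monic integer factor of $d$, then $R[1/L]$ contains $P/e$ for every $P\in\Z[\beta]$ with $\deg P\le\deg e$.

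\begin{lemma}\label{jacobi}
Let $\theta$ be holomorphic on a neighborhood of $\{|\pi|\le\rho\}$, where $\rho>1$. On this set $\theta$ is the sum of a uniformly convergent series in $1$ and the $\beta^j\pi^n$. The coefficient of $\beta^j\pi^n$ is $O(\rho_1^{-n}\sup|\theta|)$, where $\rho_1>\rho$ and the implied constant depend only on the neighborhood.
\end{lemma}

\begin{proof}
We may assume that $\theta$ vanishes at $\beta=\infty$. Apply Cauchy's formula on a smooth level curve $|\pi(w)|=\rho_1$, and use
\[
\frac1{\beta-w}=\frac{d(\beta)-d(w)}{\beta-w}\sum_{n\ge1}\frac{d(w)^{n-1}}{d(\beta)^n}.
\]
The series converges because $\beta^j\pi^n=O(\rho^n)$ on $\{|\pi|\le\rho\}$ for all $j\le b$.
\end{proof}

The lemma extends to two variables by iteration.

A function has \emph{cost} at most $\ve$ if it is a finite sum $\sum_i\xi^{k_i}\eta_i$, with $\eta_i\in\cE$ and $\sum_i2^{-k_i}\le\ve$. Multiplication by an element of $\cE$ does not increase the cost. For $\rho\in\{3/2,2\}$, a \emph{$\rho$-sum from $m$} is a finite sum $\sum_{n\ge m}r_n(\beta)\pi^n$, where $r_n\in M^{-n}\N[\beta]$ has degree less than $2b$ and coefficients $O(\rho^{-n})$. In the rest of this section $m$ is large, and the implied constants and the number $\lambda<1$ depend only on the frames.

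\begin{lemma}\label{cost}
{\rm(a)} A $\rho$-sum from $m$ has cost $O(\lambda^m)$.

{\rm(b)} There is $\omega_{m,\rho}\in R_m$ which, for every $n_1\ge m$, can be written as a $\rho$-sum from $m$ in which the coefficient of $\beta^j\pi^n$ is at least $\rho^{-n}$ whenever $j<b$ and $m\le n\le n_1$.
\end{lemma}

\begin{proof}
(a) Write the coefficients in base $M$. The term in $\beta^j\pi^n$ becomes a sum of terms
\[
M^{-a}\beta^j\pi^n=\xi^{a-j-1}\cdot\xi(\beta\xi)^j\pi^{n-a},\qquad n\log_M\rho-O(1)\le a\le n,
\]
each taken fewer than $M$ times. Sum $2^{j+1-a}$ over $a$, $j$ and $n\ge m$.

(b) For $m\le n\le n_1$, let $s_n$ be the least multiple of $d(0)M^{-n}$ that is at least $10\rho^{-n}$. Put $s_n=0$ for $n>n_1$. Since $\pi^{n-1}-\pi^n=\pi^n(d-d(0))/d(0)$, we have
\[
s_m\pi^m=\sum_{n\ge m}(s_n-s_{n+1})\pi^n+\sum_{n>m}\frac{s_n}{d(0)}\,(d-d(0))\,\pi^n .
\]
As $M>3$, we have $s_n-s_{n+1}\ge\rho^{-n}$ for $m\le n\le n_1$. So we can take $\omega_{m,\rho}=s_m\pi^m(1+\beta+\dots+\beta^{b-1})$.
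\end{proof}

Now fix frames for both primes. Put $\omega=\omega_{m,2}$ and $\tilde\omega=\omega_{m-1,3/2}$, and likewise $\omega',\tilde\omega'$. Call $\theta\in R_m$ \emph{small} if its coefficient of $\beta^j\pi^n$ is always at most $2^{-n}$ in absolute value. Then $\omega\pm\theta$ has cost $O(\lambda^m)$. Call $\Theta\in R_m\otimes R_m'$ \emph{small} if its coefficients are at most $2^{-n-n'}$ in absolute value.

\begin{lemma}\label{tensor}
If $\Theta$ is small, then $\omega\omega'+\Theta=\sum_ha_ha_h'$, where $\sum_ha_h=\tilde\omega$, $\sum_ha_h'=\tilde\omega'$, and the costs of the $a_h$ and of the $a_h'$ add up to $O(\lambda^m)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cost}(b), $\omega\omega'+\Theta$ is a finite sum of terms
\[
x\,M^{-n}\beta^j\pi^n\beta'^{j'}\pi'^{n'},\qquad n,n'\ge m,\ \ j<2b,\ \ j'<2b',
\]
with $x\in M'^{-n'}\N$ and $xM^{-n}=O(2^{-n-n'})$. Consider the terms with $n\ge n'$. Let $s$ be the largest integer with $M'^s\le2^{n'}$, and write $x=\sum_{a=s}^{n'}x_aM'^{-a}$, with $x_a\in\N$ and $x_a<M'$ for $a>s$. Then $x_aM^{-n}=O(2^{-n})$ and $M'^{-a}=O(2^{-n'})$ for every $a$. Collect the terms with the same $(n',j',a)$. For each $n'$ we get $O(n')$ products of two $2$-sums from $n'$. Treat the terms with $n<n'$ symmetrically.

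By Lemma \ref{cost}(a), the costs of all these factors add up to $O(\lambda^m)$. The sum $a$ of the unprimed factors lies in $R_{m-1}$, and its coefficients are $O(n^22^{-n})$, which is less than $(3/2)^{-n}$. So $\tilde\omega-a$ has cost $O(\lambda^m)$. We add the product $(\tilde\omega-a)\cdot0$, and do the same on the primed side.
\end{proof}

\section{Functions close to $1$}

Keep the two frames fixed. Put $y=\gamma/\alpha$. It has an integral Taylor series $X_\ell+\cdots$, and takes the value $1$ at $X_\ell=1$. Define
\[
u_0=1,\qquad u_1=y,\qquad u_{nb-j}=\delta\beta^j(L/d)^n\quad(0\le j<b,\ nb-j\ge2),
\]
and let $\cL$ be their $\Z$-span. For $i\ge2$, the function $u_i$ has order $i-1$ and vanishes at $X_\ell=1$. So the elements of $\cL$ have integral Taylor series and integer values at $1$.

If $P\in\Z[\beta]$ and $P/d$ vanishes at $X_\ell=0$ and $X_\ell=1$, then $LP/d\in\cL$. This applies to $y^2-y$. Since $1$ and the $\beta^j(L/d)^n$ span a ring that contains $Ly$, it follows that $L\,\cL\cdot\cL\subseteq\cL$. Hence
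\[
\fa=\sum_{\max(i,j)\ge2}\Z\,L^2u_iu_j'
\]
is closed under multiplication. By Lemma \ref{jacobi}, a function holomorphic near $\Omega\times\Omega'$ has a uniformly convergent expansion in the $u_iu_j'$: in each variable, subtract a combination of $1$ and $y$, and divide by $\delta$. We write $\|\cdot\|$ for the supremum norm on $\Omega\times\Omega'$. Since $d(0)>3L$,
\begin{equation}\label{summable}
\sum_{i,j}\|u_iu_j'\|<\infty .
\end{equation}

\begin{prop}\label{ball}
There is $\ve>0$ such that $1+\psi\in\cG$ for all $\psi\in\fa$ with $\|\psi\|\le\ve$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of elements of $\cG$.}
Take a base system with $2$-events $\tau_h$ and $t$-events $\tau_h'$. Let $f=\sum a_h1_{\tau_h}$ and $f'=\sum a_h'1_{\tau_h'}$, where the costs of the $a_h$ add up to at most $1$, and so do those of the $a_h'$. By Kraft's inequality, we can place the terms $\xi^k\eta1_\tau$ of $f$ at distinct leaves of a binary tree, each at its depth $k$. At such a leaf put the intersection of $\tau$ with an independent event of probability $\eta$. At an unused leaf put the empty event, and at each inner vertex use Lemma \ref{select} with a new $2$-selector. The root gives a $2$-event whose conditional probability, given the base system, is $f$. Do the same for $f'$, and factor out the two vectors at the roots. The total weight becomes the product of the total weights of all the summands and
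\[
\Psi=\EE\big((1+\delta f)(1+\delta'f')\big)=(1+\delta\,\EE f)(1+\delta'\,\EE f')+\delta\delta'\Cov(f,f').
\]
Turning on a switch in the base system only doubles a module of characteristic $p$. So it multiplies both the total weight and the weight of that switch by elements of $\cG$. Below, $\Psi$ always equals $1$ at the origin, and hence $\Psi$ too is multiplied by an element of $\cG$.

Let $n$ be large and $m=\lfloor n/(2\max(b,b'))\rfloor$. An element of $R\otimes R'$ of order at least $n/2$ in both variables lies in $R_m\otimes R_m'$. Let $\cM_n$ be the set of products of at most $n$ factors $\PP(\sigma_1),\PP(\sigma_2)$, computed in a coupler. Define $\cM_n'$ likewise. We build $f$ and $f'$ from the following terms, using new switches and couplers each time. Every switch carries a sign.
\begin{itemize}
\item[(1)] For each $\eta\in\cM_n$ and $i\in\{1,2\}$, choose a small $\theta$. For each sign, take a switch with that sign, and add $\eta(\omega\pm\theta)1_{\sigma_i}$ to $f$. Do the same for $f'$.
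\item[(2)] For each $\eta\in\cM_{n-1}$, $\eta'\in\cM'_{n-1}$ and $i,i',j,j'\in\{1,2\}$, choose a small $\Theta$. For each pair of signs $s,s'$, write $\omega\omega'+ss'\Theta=\sum a_ha_h'$ as in Lemma \ref{tensor}. For each $h$ take a coupler, a switch for $2$ with sign $s$, and a switch for $t$ with sign $s'$. Add $\eta a_h1_\tau$ to $f$, where $\tau$ is the intersection of $\sigma_i$ in the first switch with $\sigma_j$ in the coupler. Add $\eta'a_h'1_{\tau'}$ to $f'$, where $\tau'$ is defined in the same way from $\sigma'_{i'}$ and $\sigma'_{j'}$.
\end{itemize}
The total cost is $O(n^4\lambda^m)$. We fix $n$ so large that it is at most $1$.

When all switches are off, $\Psi$ does not depend on the chosen small parameters. Now turn on the switches with sign $+$. Let $\Psi_0$ be the resulting function when all parameters are zero, and let $a_0,a_0',v_0$ be the corresponding values of $\EE f$, $\EE f'$ and $\Cov(f,f')$. For any choice of parameters we then have $\Psi/\Psi_0\in\cG$. Put
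\begin{gather*}
\vartheta=\frac{(\beta+\kappa)^3}{(\alpha+(q-1)\gamma)(\alpha+(q^2-1)\gamma)},\qquad
\chi=\frac{(\beta+\kappa)^3(\beta'+\kappa')^3}{c^2},
\end{gather*}
and define $\vartheta'$ likewise. By \eqref{det}, \eqref{switch} and \eqref{cov}, the parameters allow us to add to $a_0,a_0',v_0$, independently, any functions
\begin{equation}\label{allowed}
\begin{gathered}
a_1=\vartheta\sum_{\cM_n}\eta\,\theta_\eta,\qquad
a_1'=\vartheta'\sum_{\cM_n'}\eta'\theta'_{\eta'},\\
v_1=\vartheta\vartheta'\chi\sum_{\cM_{n-1}\times\cM_{n-1}'}\eta\eta'\,\Theta_{\eta,\eta'},
\end{gathered}
\end{equation}
provided that the $\theta_\eta$, $\theta'_{\eta'}$ and $\Theta_{\eta,\eta'}$ are small and are divisible, in $R$, $R'$ and $R\otimes R'$, by a fixed power of $L$.

\smallskip
\emph{Step 2: solving $\Psi=\Psi_0(1+\psi)$.}
Let $\psi$ run through a sequence in $\fa$ with $\|\psi\|\to0$. It is enough to solve the equation for all late terms. Call a sequence in $R\otimes R'$, or in $R\otimes\cL'$, \emph{null} if it tends to $0$ locally uniformly on $\{|\pi|<3\}\times\{|\pi'|<3\}$ and is eventually divisible by every power of $L$. Null sequences in $R\otimes R'$ stay null after multiplication by a fixed element of $\cO=(R\otimes R')[1/L]$. By Lemma \ref{jacobi}, a null sequence in $R_m$ or $R_m\otimes R_m'$ is eventually allowed in \eqref{allowed}.

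Write $\psi=\psi_1+\psi_2$, where $\psi_1$ collects the terms $u_iu_j'$ with $i\ge j$. Each coefficient of $\psi$ is an integer tending to $0$, so it is eventually $0$. Every prime factor of $L$ divides $L/\kappa^k$. Together with Lemma \ref{jacobi}, this shows that $\psi_1/\delta$ is null in $R\otimes\cL'$, and that its order in $X$ tends to infinity.

Put $A_0=1+\delta a_0$ and $A_0'=1+\delta'a_0'$. The probabilities of $\sigma_1$ and $\sigma_2$ in a switch lie in $\vartheta R[1/L]$, so $a_0\in\vartheta\sum_{\cM_n}\eta R[1/L]$. Hence $(A_0/\vartheta)(c/\alpha')^n$ is a polynomial in $\beta$ and $y'$ over $R[1/L]$. Its product with $\psi_1/\delta$ is again null in $R\otimes\cL'$, with order in $X$ tending to infinity. The first $n$ Taylor coefficients in $Y$ and the value at $Y=1$ map $1,y',\dots,y'^n$ to a basis of $\Z^{n+1}$. So
\[
\frac{A_0}{\vartheta}\Big(\frac c{\alpha'}\Big)^n\frac{\psi_1}{\delta}=\sum_{j=0}^n\theta_jy'^j+\delta'\Theta ,
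\]
where $\theta_j\in R$ and $\Theta\in R\otimes R'$ are null, their orders in $X$ tend to infinity, and $\Theta$ has order at least $n$ in $Y$. Put
\[
a_1=\vartheta(\alpha'/c)^n\sum_j\theta_jy'^j,\qquad W=\vartheta(\alpha'/c)^n\Theta ,
\]
so that $A_0\psi_1=\delta a_1+\delta\delta'W$. By \eqref{read}, $\alpha'/c$ and $\gamma'/c$ are $R[1/L]$-combinations of $\PP(\sigma_1)$ and $\PP(\sigma_2)$. Thus $a_1$ is eventually of the form \eqref{allowed}. In the same way we get $A_0'\psi_2=\delta'a_1'+\delta\delta'W'$. The equation $\Psi=\Psi_0(1+\psi)$ now reads
\begin{equation}\label{v1}
v_1=A_0'W+A_0W'-a_1a_1'+v_0\psi .
\end{equation}

We check that each term on the right is eventually of the form \eqref{allowed}. For the last term this holds because $v_0\in\vartheta\vartheta'\chi\sum\eta\eta'\omega\omega'\cO$. For the others, put
\[
\chi_0=(\beta+\kappa)^2(\beta'+\kappa')^2/c,\qquad V=\vartheta\chi_0\sum_{\cM_{n-1}}\eta\,\cO ,
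\]
and define $V'$ likewise. The module $\chi_0\cO$ contains $1$ and the coupler probabilities $\PP(\sigma_i)$ and $\PP(\sigma_i')$. Therefore
\[
A_0\in(\beta+\kappa)V,\qquad W\in\Theta V,\qquad a_1\in\textstyle\sum_j\theta_jV,
\]
and similarly on the primed side. Also $\chi_0^2=(\beta+\kappa)(\beta'+\kappa')\chi$. So the coefficients $\Theta_{\eta,\eta'}$ of $A_0'W$ are fixed $\cO$-multiples of $(\beta+\kappa)(\beta'+\kappa')^2\Theta$. They are null, and have order at least $n-2\ge n/2$ in both variables. The term $A_0W'$ is symmetric. The coefficients of $a_1a_1'$ are null, and their orders in both variables tend to infinity. So \eqref{v1} can eventually be satisfied.
\end{proof}

\section{Proof of Theorem \ref{corner}}

For a function holomorphic near $[0,\infty]^2$, its \emph{$N$-jet} is its image in
\[
\C[X,Y]/\big(X^N(1-X),\,Y^N(1-Y)\big).
\]
Let $I_N$ be the ideal of functions with zero $N$-jet. So $I_1$ consists of the functions vanishing on $\{0,1\}^2$, and $I_1^{2N}\subseteq I_N$. A series in the $u_iu_j'$ lies in $I_N$ exactly when its coefficients with $i,j\le N$ vanish.

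\begin{lemma}\label{chain}
Fix a slit annulus $K$, let $U$ be its complement in the sphere, and fix frames with $\Omega,\Omega'\subseteq U$. There is $N$ with the following property. If $F_1,F_2\in1+\fa$ are positive on $[0,\infty]^2$, have no zeros or poles on $U\times U$, and have the same $N$-jet, then $F_1/F_2\in\cG$.
\end{lemma}

\begin{proof}
Take $\ve\le1/2$ as in Proposition \ref{ball}. Let a function in $I_N$ be holomorphic near $\Omega\times\Omega'$ and real on $[0,\infty]^2$. Truncate its expansion and round the coefficients. By \eqref{summable}, this approximates it by an element of $\fa\cap I_N$, with an error that tends to $0$ as $N\to\infty$, \emph{independently of the function}. Choose $N$ so that the error is below $\ve/10$.

As $U$ is simply connected, $F_1$ and $F_2$ have holomorphic logarithms that are real on $[0,\infty]^2$. For a large $N'\ge N$, put $h_0=\sum_{j<2N'}(1-F_2)^j\in1+\fa$. Then $1/F_2-h_0\in I_{N'}$. Rounding gives $h\in1+\fa$ with $F_2h-1\in I_{N'}$ and $\|F_2h-1\|\le\ve$. So $F_2h\in\cG$, and it remains to treat $F=F_1h\in1+\fa$. We have $F=\exp\psi$, where $\psi\in I_N$ is holomorphic near $\Omega\times\Omega'$ and real on $[0,\infty]^2$.

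If $\|\psi\|\le\ve/2$, then $F\in\cG$. Otherwise put $\psi_1=-\ve\psi/(2\|\psi\|)$, and round $\exp\psi_1$ to $g\in1+(\fa\cap I_N)$. Then $\|g-1\|\le\ve$, so $g\in\cG$, and $\|\log g-\psi_1\|\le\ve/4$. Replacing $F$ by $Fg$ lowers $\|\psi\|$ by at least $\ve/4$. After finitely many such steps we are in the first case.
\end{proof}

\begin{lemma}\label{normal}
Suppose we are given finitely many regular ratios with corners $(1,1,1)$. There are $3$-good polynomials $e,e'$ such that a positive power of each ratio can be written as $F_1/F_2$, where $F_1$ and $F_2$ are holomorphic near $[0,\infty]^2$, positive on it, and lie in $1+\fa$ for all frames with $e\mid d$ and $e'\mid d'$.
\end{lemma}

\begin{proof}
Let $A/B$ be one of the ratios. After raising to a power, we may assume that all the congruences in the definition of regularity hold modulo $L^4$. For each $\ell$ take
\[
E=(1+(T-1)X_\ell^s)(1+wX_\ell^s),
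\]
with $T$ a power of $\ell$ and $w$ as in Lemma \ref{aux}. For large $s$ we can arrange that $E\equiv1-X_\ell^s\pmod{L^4}$ and that $E(1)$ is divisible by any prescribed integer. By Lemma \ref{aux}, $\beta^{2s}E$ divides a $3$-good polynomial $e$.

Let $P\in\N[X_\ell]$ have constant term $1$. The series $1/P$ is eventually periodic modulo $L^4$. So, for sufficiently divisible $s$, the series $(1-X_\ell^s)/P$ is congruent modulo $L^4$ to a polynomial of degree $s+O(1)$ whose value at $1$ is divisible by $L^4$. If $L^4P(1)\mid E(1)$, we can lift it to $Q_P\in\Z[X_\ell]$ such that $PQ_P\equiv E\pmod{L^4}$, with equality at $0$ and at $1$. One choice of $E$ and $E'$ serves for finitely many $P$.

Let $Q_0,Q_1\in\Z[X]$ be these polynomials for $B(X,0)$ and for the edge $B(X,1)/B(0,1)$. Define $Q_0',Q_1'\in\Z[Y]$ symmetrically. Then
\[
Q_0'(1)Q_1(1)=Q_0(1)Q_1'(1)=E(1)E'(1)/B(1,1).
\]
Put
\begin{align*}
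Q={}&Q_0Q_0'+YQ_0'(1)(Q_1-Q_0)+XQ_0(1)(Q_1'-Q_0')\\
&-XYQ_0'(1)\big(Q_1(1)-Q_0(1)\big).
\end{align*}
We have $Q\equiv Q_0Q_0'\pmod{L^4}$, $Q(X,1)=Q_0'(1)Q_1$ and $Q(1,Y)=Q_0(1)Q_1'$. Let $(a,a')$ be the bidegree of $EE'$ minus that of $B$. For large $s$ it bounds the bidegree of $Q$. Add to $Q$ a large multiple of
\[
L^4E(1)E'(1)\,(1+X)^a(1+Y)^{a'}\Big(\frac{X(1-X)^2}{(1+X)^3}+\frac{Y(1-Y)^2}{(1+Y)^3}\Big).
\]
On $[0,\infty]^2$ the last factor vanishes only on $\{0,1\}^2$, where $Q>0$. So $F_1=AQ/EE'$ and $F_2=BQ/EE'$ become positive on $[0,\infty]^2$.

For $i=1,2$, the function $\psi=(F_i-1)/L^4$ is an integer polynomial divided by $EE'$, and it vanishes on $\{0,1\}^2$. Its restrictions to $Y=0$ and $Y=1$ are integer polynomials divided by $E$, so they lie in $L^{-1}\cL$. The same holds in the other variable. Subtract from $\psi$ the function
\[
\psi(X,0)(1-y')+\psi(X,1)y'+\psi(0,Y)(1-y)+\psi(1,Y)y .
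\]
What remains is an integer polynomial in $\beta,\beta'$ divided by $dd'$, and it vanishes whenever $X$ or $Y$ is $0$ or $1$. So it lies in $L^{-2}\cL\otimes\cL'$. Hence $L^4\psi\in\fa$.
\end{proof}

\begin{lemma}\label{jets}
For every $N\ge1$ there are finitely many regular ratios in $\cG$, with corners $(1,1,1)$, whose logarithms span $I_1/I_N$.
\end{lemma}

\begin{proof}
Let $q_1>1$ be a power of $p$ that is $1$ modulo $(2t)^N$ and modulo all primes in $\Pi\setminus\{p\}$. For $0\le i,j\le N$, not both $0$, let the cyclic group of order $(2t)^N$ act on a copy of $\F_{q_1}$ through a character of order $2^it^j$. Any direct sum in which all these modules occur has polynomial
\[
\sum_{a,a'}n_{a,a'}\,g_a(X)g_{a'}(Y).
\]
Here $g_a=X^a(1-X)$ for $a<N$, $g_N=X^N$, and $n_{a,a'}$ is the order of the sum of the summands with $i\le a$ and $j\le a'$. Modulo $p$ this polynomial is $(1-X)(1-Y)$, with edges $1-X$ and $1-Y$. Modulo the other primes in $\Pi$ it and its edges are $1$. So the ratio of any two such polynomials is regular, and it lies in $\cG$.

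Let $(i,j)\notin\{0,N\}^2$, and let $(\bar\imath,\bar\jmath)$ be obtained by raising the nonzero entries to $N$. Take each module once. Let $A$ be the polynomial obtained by adding a second copy of module $(i,j)$, and let $B$ be obtained by adding a second copy of module $(\bar\imath,\bar\jmath)$ instead. Then $A/B$ has corners $(1,1,1)$. The difference $A-B$ involves only the $g_ag_{a'}$ with $a\ge i$ and $a'\ge j$, and $g_ig_j$ does occur. The same is then true of the $N$-jet of $\log(A/B)$. So these jets are linearly independent, and their number is $\dim I_1/I_N$.
\end{proof}

We can now prove Theorem \ref{corner}. The number $N$ in Lemma \ref{chain} depends on $K$. So we need elements of $\cG$ that correct jets of every length and have no zeros on one fixed neighborhood of $[0,\infty]^2$. We obtain them from a preliminary pair of frames.

Apply Lemma \ref{frame} to $(\beta+\kappa)\alpha^2$, to get $4$-good frames $d_*,d_*'$. By Proposition \ref{ball} and \eqref{summable} there is $N_0\ge1$ such that, for these frames, all the functions
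\begin{equation}\label{high}
1+L^2u_iu_j',\qquad\max(i,j)>N_0,
\end{equation}
lie in $\cG$ and are within $1/2$ of $1$ on $\Omega_*\times\Omega_*'$. For $n\ge N_0$, the logarithms of those with $\max(i,j)=n+1$ span $I_n/I_{n+1}$.

Apply Lemma \ref{normal} to $\Phi$ and to the ratios given by Lemma \ref{jets} for $N_0$. Choose $K$ so large that its complement $U$ lies in $\Omega_*\cap\Omega_*'$, and that the resulting functions $F_1,F_2$ have no zeros or poles on $U\times U$. Apply Lemma \ref{frame} to this $K$ and the $7$-good polynomials $d_*e$ and $d_*'e'$. This gives the final frames $d,d'$. Since $d_*\mid d$ and $d_*'\mid d'$, the functions \eqref{high} lie in $1+\fa$ for the final frames as well. Let $N\ge N_0$ be as in Lemma \ref{chain}.

The logarithms of the functions \eqref{high} and of the ratios from Lemma \ref{jets} span $I_1/I_N$. Their jets, and that of $\log\Phi$, are rational. So a positive power of $\Phi$, multiplied by integral powers of these elements of $\cG$, has $N$-jet $1$. A further power of this product is a quotient of two functions satisfying the hypotheses of Lemma \ref{chain}, so it lies in $\cG$. Hence a positive power of $\Phi$ lies in $\cG$. \qed

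\section{Remarks and problems}

Our groups $G$ and $H$ have no character degree divisible by $p^2$, and their Sylow $p$-subgroups have an abelian subgroup of index $p$. So, for odd $p$, normality ceases to be detected one step beyond the situation of the It\^o--Michler theorem.

We have not settled the case $p=2$. Lemma \ref{move} needs modules of every odd order for a $p'$-group acting without fixed points, so that $n$ can run through a full arithmetic progression. Only a group of order $2$ provides these. For $p=2$ the natural replacement has $n$ running through norms from a cyclotomic field, and Theorem \ref{EK} no longer applies. Does $\C G$ determine whether $G$ has a normal Sylow $2$-subgroup?

We have made no attempt to bound the orders of $G$ and $H$. They are divisible by $2$, $p$, $r$ and $t$, and also by the primes introduced in Lemmas \ref{move} and \ref{normal}. It would be interesting to have an explicit example, and to know the least number of primes that can divide the order of one.

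\end{document}
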